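\documentclass[12pt]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\HH}{{\mathbb H}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title[SOS-hyperbolic forms]{SOS-hyperbolic forms without determinantal powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If a power of a hyperbolic form has a definite determinantal representation,
then the Hermite matrices of that form are sums of squares. We show that the
converse is false. It fails for an explicit cubic in six variables, and on an
open set of such cubics. Matching polynomials give counterexamples in four and
five variables. This decides the question for every degree and number of
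variables, except for quartic and quintic surfaces.
\end{abstract}

\maketitle

\section{Introduction}

A form $f\in\RR[x_1,\ldots,x_n]$ of degree $d$ with $f(e)=1$ is
{\em hyperbolic} with respect to $e\in\RR^n$ if the roots
$\lambda_1(x),\ldots,\lambda_d(x)$ of $t\mapsto f(te-x)$ are real for all
$x\in\RR^n$. Its {\em hyperbolicity cone} $\Lambda(f)$ is the set where all
these roots are non-negative. We say that $f$ {\em has a determinantal power}
if $f^r=\det A(x)$ for some $r\geq1$ and some Hermitian matrix $A(x)$ of linear
forms with $A(e)=I$. All hyperbolic forms have this property when $n\leq3$, by
Helton and Vinnikov \cite{HV}, and when $d\leq2$, by Netzer and Thom \cite{NT}.
Br\"and\'en \cite{Bra} found the first one that does not.

Sums of squares (SOS) provide a test for determinantal powers. The power sums
$N_k=\sum_i\lambda_i^k$ are polynomials in $x$. For $u\in\RR^n$ put
\[
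h_f(x,y;u)\,\,=\,\,\sum_{i,j=0}^{d-1}\frac{D_uN_{i+j+1}(x)}{i+j+1}\,y_iy_j,
\]
where $D_u$ is the directional derivative. For $u=e$ this is the quadratic
form of the {\em Hermite matrix} $(N_{i+j})$. Netzer, Plaumann and Thom
\cite{NPT} proved that it is SOS when $f$ has a determinantal power. In the
reverse direction they obtained representations with denominators. Kummer,
Plaumann and Vinzant \cite{KPV} gave a related test based on Wronskians.

Both tests are subsumed by a condition due to Saunderson \cite{Sau}. He calls
$f$ {\em SOS-hyperbolic} if $h_f(x,y;u)$ is SOS in $\RR[x,y]$ for every
$u\in\Lambda(f)$; an equivalent formulation uses B\'ezout matrices. He showed
that forms with a determinantal power are SOS-hyperbolic, and he found a
hyperbolic cubic in $43$ variables that is not. Whether the SOS conditions are
also sufficient for a determinantal power was left open in \cite{NPT} and
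\cite{Sau}. Our first result says that they are not.

\begin{theorem}\label{thm:cubic}
The cubic in six variables
\[
F\,=\,x_1x_2x_3-x_1(w_2^2+w_3^2)-x_2(w_1^2+w_3^2)-x_3(w_1^2+w_2^2)+2w_1^2w_2
\]
is hyperbolic and SOS-hyperbolic with respect to $e=(1,1,1,0,0,0)$, but it has
no determinantal power.
\end{theorem}

The hypersurface $F=0$ is singular. The phenomenon does not depend on this.

\begin{theorem}\label{thm:open}
Among the real cubics in six variables with $f(e)=1$, there is a non-empty
open set of SOS-hyperbolic forms that have no determinantal power.
\end{theorem}

Our sums of squares all come from one convexity statement, proved in
Section~2: an average of quaternionic determinants with a common derivative is
SOS-hyperbolic. In Section~3 we show that such an average need not be
representable, even by operators on a Hilbert space, and we deduce
Theorems \ref{thm:cubic} and \ref{thm:open}. Operator representations were
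introduced in \cite{NT2} through generalized Clifford algebras. Netzer
\cite{Net} recently studied their existence for cubics, and proved that the
hyperbolicity cones of cubics in five variables are spectrahedral.

Sections 4 and 5 treat fewer variables. They lead to the following
classification, which shows that six is the smallest number possible in
Theorem \ref{thm:cubic}.

\begin{theorem}\label{thm:all}
Let $(n,d)\neq(4,4),(4,5)$. Every SOS-hyperbolic form of degree $d$ in $n$
variables has a determinantal power if and only if
\[
n\leq3,\qquad\hbox{or}\qquad d\leq2,\qquad\hbox{or}\qquad d=3\,\hbox{ and }\,n\leq5.
\]
\end{theorem}

We do not know the answer in the two excluded cases.

\section{Averages of Quaternionic Determinants}

A Hermitian $d\times d$ matrix $M$ over the quaternions $\HH$ is unitarily
diagonalizable, with real eigenvalues. Their product is the
{\em Moore determinant}. By Dyson's formula \cite{Dys},
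\begin{equation}\label{eq:moore}
\det M\,\,=\,\,\sum_{\pi\in S_d}{\rm sgn}(\pi)\prod_{(i_1\cdots i_k)}
\re\bigl(M_{i_1i_2}M_{i_2i_3}\cdots M_{i_ki_1}\bigr),
\end{equation}
where the product runs over the cycles of $\pi$. We write $\tr$ for the real
part of the trace.

Call a form {\em quaternionic} if it equals $\det A(x)$ for a quaternionic
Hermitian matrix $A(x)$ of linear forms with $A(e)=I$. Such a form is
hyperbolic. It has a determinantal power, since its square is the determinant
of the associated complex $2d\times2d$ matrix.

\begin{proposition}\label{prop:average}
Let $f_1,\ldots,f_m$ be quaternionic forms of degree $d\geq2$ with
$D_ef_1=\cdots=D_ef_m$. Then every convex combination $f=\sum_j\theta_jf_j$ is
hyperbolic and SOS-hyperbolic.
\end{proposition}

The proof rests on an inequality. For real matrices with $\tr a=0$, it is part
of Saunderson's description \cite{Sau2} of the first derivative relaxation of
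the positive semidefinite cone. Let $\sigma_k$ denote the $k$-th elementary
symmetric function of the eigenvalues.

\begin{lemma}\label{lem:trace}
Let $U$ be quaternionic Hermitian, with eigenvalues
$\lambda_1\leq\cdots\leq\lambda_d$ satisfying $\lambda_2>0$ and
$\sigma_{d-1}>0$. Then every quaternionic Hermitian $a$ satisfies
\[
\tr(Ua^2)\,\,\geq\,\,\frac{\sigma_d}{\sigma_{d-1}}\,(\tr a)^2.
\]
\end{lemma}

\begin{proof}
We may assume that $U$ is diagonal, so that
\[
\tr(Ua^2)\,=\,\sum_i\lambda_ia_{ii}^2+\sum_{i<j}(\lambda_i+\lambda_j)|a_{ij}|^2.
\]
Put $\kappa=\sum_{i\geq2}1/\lambda_i$. Then
$1+\lambda_1\kappa=\sigma_{d-1}/(\lambda_2\cdots\lambda_d)>0$. Hence
$\lambda_1>-1/\kappa\geq-\lambda_2$, and the second sum is non-negative. By
Cauchy--Schwarz, the first sum is at least
$\lambda_1a_{11}^2+(\tr a-a_{11})^2/\kappa$. For fixed $\tr a$, this quadratic
in $a_{11}$ has positive leading coefficient. Its minimum is
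$\lambda_1(\tr a)^2/(1+\lambda_1\kappa)$, which is the asserted bound.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:average}]
For fixed $x$, the real-rooted polynomials $f_j(te-x)$ differ by constants.
Let $\nu_1\leq\cdots\leq\nu_{d-1}$ be the roots of their common derivative. A
polynomial $P$ with this derivative is real-rooted if and only if
$(-1)^{d-i}P(\nu_i)\geq0$ for all $i$. This condition is convex, so $f$ is
hyperbolic.

The coefficients $\sigma_1,\ldots,\sigma_{d-1}$ are the same for all $f_j$ and
for $f$. The power sum $N_k$ is a polynomial of weight $k$ in
$\sigma_1,\ldots,\sigma_d$. It is therefore independent of $\sigma_d$ for
$k<d$, and affine in $\sigma_d$ for $k<2d$. In particular,
$h_f=\sum_j\theta_jh_{f_j}$. Write $f_j=\det A_j(x)$ and
$a_j=\sum_{k<d}y_kA_j(x)^k$. Differentiating $\tr A_j(x)^{k+1}$ gives
\begin{equation}\label{eq:gram}
h_f(x,y;u)\,\,=\,\,\sum_j\theta_j\tr\bigl(A_j(u)\,a_j^2\bigr).
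\end{equation}
Moreover, $\tr a_j=\sum_{k<d}y_kN_k$ does not depend on $j$. So the polynomial
map $(x,y)\mapsto(a_1,\ldots,a_m)$ takes values in the real vector space $V$ of
$m$-tuples of Hermitian matrices with equal traces. It suffices to show that,
for $u\in\Lambda(f)$, the right side of (\ref{eq:gram}) is a positive
semidefinite quadratic form on $V$.

By continuity, we may replace $u$ by $u+\eps e$ with $\eps>0$. Then all roots
of $f(te-u)$ are positive, and so are those of its derivative. By interlacing,
each $A_j(u)$ satisfies the hypotheses of Lemma \ref{lem:trace}, with
$\sigma_{d-1}=D_ef(u)>0$ and $\sigma_d=f_j(u)$. Thus, on all of $V$,
\[
\sum_j\theta_j\tr\bigl(A_j(u)a_j^2\bigr)\,\geq\,
(\tr a_1)^2\sum_j\theta_j\frac{f_j(u)}{D_ef(u)}\,=\,
(\tr a_1)^2\frac{f(u)}{D_ef(u)}\,\geq\,0.\qedhere
\]
\end{proof}

\section{Cubic Fourfolds}

A {\em realization} of a hyperbolic form $f$ is a linear map $A$ from $\RR^n$
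to the bounded self-adjoint operators on a non-zero complex Hilbert space, such
that $A(e)=I$ and the polynomial $t\mapsto f(te-x)$ annihilates $A(x)$ for all
$x$. A determinantal representation of $f^r$ is a realization, because
Hermitian matrices are diagonalizable. All our obstructions reduce to the
following fact.

\begin{lemma}\label{lem:xyz}
On a non-zero Hilbert space there are no unitaries $X,Y,Z$ such that
$X,\,Y,\,Z,\,XY,\,YZ,\,ZX$ and $XYZ$ are all skew-adjoint.
\end{lemma}

\begin{proof}
The first six conditions imply that $X,Y,Z$ anticommute in pairs. Then
$(XYZ)^*=-ZYX=XYZ$, so the last condition forces $XYZ=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cubic}]
Consider the two quaternionic Hermitian $3\times3$ matrices with diagonal
$x_1,x_2,x_3$ and
\[
M_{12}=w_1+w_2\mathbf i,\qquad M_{23}=w_2+w_3\mathbf j,\qquad
M_{31}=w_1\mp w_3\mathbf k.
\]
By (\ref{eq:moore}), their determinants are $F_\pm=F\pm2w_2w_3^2$. These have
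the same derivative in direction $e$. By Proposition \ref{prop:average}, their
average $F$ is hyperbolic and SOS-hyperbolic.

We now show that $F$ has no realization. Suppose $A$ is one, acting on $H$. Its
values at the first three unit vectors have spectrum in $\{0,1\}$ and sum to
$I$. They are therefore the projections of an orthogonal decomposition
$H=H_1\oplus H_2\oplus H_3$. Write $A={\rm diag}(x_1,x_2,x_3)+B$, where the
blocks $B_{ij}$ are linear in $w$. Put $q_i=w_j^2+w_k^2$ for
$\{i,j,k\}=\{1,2,3\}$. The defining identity of a realization reads
\[
(A-x_1)(A-x_2)(A-x_3)\,\,=\,\,\sum_iq_i\,(A-x_i)\,+\,2w_1^2w_2.
\]
We take its $(1,1)$ block and separate the degrees in $w$. Degree one gives
$(x_1-x_2)(x_1-x_3)B_{11}=0$. Hence $B_{11}=0$, and likewise
$B_{22}=B_{33}=0$. Degree two gives
\[
(x_1-x_3)B_{12}B_{21}+(x_1-x_2)B_{13}B_{31}\,=\,(x_1-x_3)q_3+(x_1-x_2)q_2.
\]
Together with the other two diagonal blocks, this shows
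\begin{equation}\label{eq:edges}
B_{ij}B_{ji}\,=\,q_k\qquad\hbox{whenever }\{i,j,k\}=\{1,2,3\}.
\end{equation}
Degree three gives
\begin{equation}\label{eq:triangle}
T+T^*\,=\,2w_1^2w_2,\qquad\hbox{where }\,T=B_{12}B_{23}B_{31}.
\end{equation}

By (\ref{eq:edges}), the block $B_{ij}$ involves only $w_i$ and $w_j$, and both
of its coefficients are unitary. We use two of these unitaries to identify
$H_2$ and $H_3$ with $H_1\neq0$, in such a way that
\[
B_{12}=w_1+w_2X,\qquad B_{23}=w_2+w_3Y,\qquad B_{31}=w_1W+w_3Z.
\]
The coefficient of $w_1^2w_2$ in (\ref{eq:triangle}) says $W+W^*=2$, so $W=I$.
Now (\ref{eq:edges}) shows that the unitaries $X,Y,Z$ are skew-adjoint.
Expanding the product, we find
\begin{multline*}
T-w_1^2w_2\,=\,w_1w_2^2\,X+w_1^2w_3\,Y+w_1w_2w_3\,(Z+XY)\\
+w_2^2w_3\,XZ+w_1w_3^2\,YZ+w_2w_3^2\,XYZ.
\end{multline*}
By (\ref{eq:triangle}), all six coefficients are skew-adjoint. Since
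$ZX=(XZ)^*$, this contradicts Lemma \ref{lem:xyz}.
\end{proof}

Quaternionic cubic fourfolds are Pfaffian over $\CC$, so they lie on a
hypersurface in the space of cubics \cite{Bea}. The next proof shows that their
averages nevertheless fill an open set.

\begin{proof}[Proof of Theorem \ref{thm:open}]
We first claim that the hyperbolic cubics with a realization form a closed set.
Let $f_k\to f$, and let $A_k$ realize $f_k$ on $H_k$. For each $x$, the norms of
$A_k(x)$ are bounded, because the roots of $f_k(te-x)$ are. So these sequences
define elements $A(x)$ of the non-zero unital $C^*$-algebra
$\prod_kB(H_k)/\bigoplus_kB(H_k)$, and $f(te-x)$ annihilates $A(x)$. Any unital
representation of this algebra yields a realization of $f$. This proves the
claim. Consequently, no cubic near $F$ has a determinantal power.

Write points of $\RR^6$ as $te+v$, with $v$ in the hyperplane
$x_1+x_2+x_3=0$. Then
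\[
F_\pm\,=\,t^3-Q(v)\,t+C_\pm(v),\qquad
Q=\tfrac12\sum_ix_i^2+2\sum_iw_i^2.
\]
Let $\mathcal P$ be the set of cubics $C$ on this hyperplane for which
$t^3-Qt+C$ is quaternionic. It is invariant under the orthogonal group of $Q$.
As a representation of that group, the space of cubics is the sum of two
non-isomorphic irreducibles: the harmonic cubics and the multiples of $Q$. The
difference $C_+-C_-=4w_2w_3^2$ lies in neither of them. Hence $\mathcal P$ spans
the space of cubics. Since $\mathcal P=-\mathcal P$, its convex hull
$\mathcal K$ has non-empty interior.

By Proposition \ref{prop:average}, the form $t^3-Qt+C$ is SOS-hyperbolic for
every $C\in\mathcal K$. Choose $C_0$ in the interior of $\mathcal K$, so close
to $(C_++C_-)/2$ that $f_0=t^3-Qt+C_0$ has no realization. Then no cubic near
$f_0$ has a determinantal power. Every cubic $f$ near $f_0$ with $f(e)=1$ can
be brought to the form $t^3-Qt+C$, with $C$ near $C_0$, by a linear change of
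coordinates that fixes $e$. Indeed, one removes the $t^2$ term and then
normalizes the positive definite quadric. Hence $f$ is SOS-hyperbolic.
\end{proof}

\section{Matching Polynomials}

To reduce the number of variables, we encode the seven products in
Lemma \ref{lem:xyz} as the cycles of a graph. Fix $d\geq4$ and put
$v=\min(d,5)$. Let $\Gamma$ be the cycle $(1,2,\ldots,d)$ together with the
chords $\{1,3\}$ and $\{2,v\}$. This graph is a subdivision of $K_4$, and
deleting the edges $\{1,3\}$, $\{3,4\}$ and $\{d,1\}$ leaves a spanning tree.
Label the tree edges by $1$, and the directed edges $1\to3$, $3\to4$, $d\to1$
by $X,Y,Z$. Reversing an edge inverts its label. The seven cycles of $\Gamma$,
and the products of the labels along them, are
\begin{equation}\label{eq:cycles}
\begin{array}{ll@{\qquad}ll}
(2,1,3)&X&(2,1,3,\ldots,v)&XY\\
(2,3,\ldots,v)&Y&(2,3,\ldots,d,1)&YZ\\
(2,v,\ldots,d,1)&Z&(2,v,\ldots,d,1,3)&ZX\\
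(1,3,\ldots,d)&XYZ.&&
\end{array}
\end{equation}

To the vertex $i$ we attach the linear form $\ell_i=t+is_1+i^2s_2$. Any three
of these forms are linearly independent. To the edge $ij$ we attach a real
linear form $m_{ij}$ in new variables $w$, according to two cases:
\begin{enumerate}
\item[(a)] If $d\geq6$, there is one variable $w$, and $m_{ij}=w$ for all edges.
\item[(b)] If $d\in\{4,5\}$, there are two variables $w_1,w_2$, and the
$m_{ij}$ are pairwise non-proportional.
\end{enumerate}
We put $m_{ij}=0$ for non-edges. For a set $S$ of vertices, the
{\em matching polynomial} \cite{HL} is
\[
\mu_S\,\,=\,\,\sum_M\,\prod_{ij\in M}(-m_{ij}^2)\prod_{k\in S\setminus\bigcup M}\ell_k,
\]
where $M$ runs over the matchings inside $S$. For $i\in S$ it satisfies
\begin{equation}\label{eq:matching}
\mu_S\,\,=\,\,\ell_i\,\mu_{S\setminus i}-\sum_{j\in S\setminus i}m_{ij}^2\,\mu_{S\setminus\{i,j\}}.
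\end{equation}
Let $\mu=\mu_{[d]}$, where $[d]=\{1,\ldots,d\}$. This is a form of degree $d$,
in four variables in case (a) and in five variables in case (b). Let $e$ be the
point with $t=1$ and $s=w=0$.

\begin{proposition}\label{prop:matching}
The form $\mu$ is SOS-hyperbolic with respect to $e$, and it has no
determinantal power.
\end{proposition}

\begin{proof}
We write $\mu$ as an average of determinants, in the spirit of Godsil and Gutman
\cite{GG}. Take the labels $X=\mathbf i$, $Y=\mathbf j$, $Z=\pm\mathbf j$.
Consider the quaternionic Hermitian matrix with diagonal entries $\ell_i$ whose
$(i,j)$ entry is $m_{ij}$ times the label of $i\to j$. All products in
(\ref{eq:cycles}) have real part zero, except for $YZ=\mp1$, whose cycle visits
every vertex. By (\ref{eq:moore}), the two determinants are
$\mu\pm2m_{12}m_{23}\cdots m_{d1}$, in some order. They have the same
derivative in direction $e$, so Proposition \ref{prop:average} shows that $\mu$
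is SOS-hyperbolic.

Suppose that $\mu^r=\det A$ with $A(e)=I$. On $w=0$, the eigenvalues of $A$ are
the linear forms $\ell_i$. By a theorem of Motzkin and Taussky \cite{MT}, the
members of a Hermitian pencil with linear eigenvalues commute. We may therefore
assume that $A={\rm diag}(\ell_1I_r,\ldots,\ell_dI_r)+B$, where the $r\times r$
blocks $B_{ij}$ are linear in $w$.

Fix a vertex $i$, and replace $w$ by $\eps w$. We work near $\eps=0$ and near a
general point of the plane $\ell_i=0$ in $(t,s)$-space. There the principal
submatrices $A_S$ with $i\notin S$ are invertible. Let $\Sigma_i$ be the
$r\times r$ Schur complement of $A_{[d]\setminus i}$ in $A$. For small $\eps$,
the polynomial $\mu$ has a simple root $t(\eps)$ that tends to the root of
$\ell_i$. At that root the kernel of $A$ has dimension $r$. Hence
\begin{equation}\label{eq:branch}
\Sigma_i-\mu/\mu_{[d]\setminus i}\,\,=\,\,0\qquad\hbox{at }\,t=t(\eps).
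\end{equation}
We read off this identity one order of $\eps$ at a time.

\smallskip
{\em The edges.} By (\ref{eq:matching}), the left side of (\ref{eq:branch})
equals
\[
\eps B_{ii}\,-\,\eps^2\sum_{j\neq i}\frac{B_{ij}B_{ji}-m_{ij}^2}{\ell_j}\,+\,O(\eps^3).
\]
On the plane $\ell_i=0$ the other forms $\ell_j$ are pairwise non-proportional,
so their reciprocals are linearly independent. Thus $B_{ii}=0$ and
$B_{ij}B_{ji}=m_{ij}^2$ for all $i\neq j$. This means that $B_{ij}=0$ for
non-edges, and that $B_{ij}=m_{ij}U_{ij}$ for edges, with constant unitary
matrices $U_{ij}=U_{ji}^*$.

\smallskip
{\em The cycles.} Let $U_\gamma$ be the product of the $U_{ij}$ along a cycle
$\gamma$. We claim that $U_\gamma$ is skew-adjoint. This property is independent
of the base point and the orientation. Let $k\geq3$, and assume that it holds
for all cycles of length less than $k$.

Let $R^S_{ab}$ denote the blocks of $A_S^{-1}$. Block inversion gives
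$R^S_{ab}=-R^S_{aa}\sum_{c\in S\setminus a}A_{ac}R^{S\setminus a}_{cb}$ for
$a\neq b$. Iterating this, we obtain the usual self-avoiding path expansion for
the Schur complement of $A_{S\setminus a}$ in $A_S$:
\begin{equation}\label{eq:paths}
\ell_a-\sum(-\eps)^p\,B_{aj_1}R^{S\setminus a}_{j_1j_1}B_{j_1j_2}
R^{S\setminus\{a,j_1\}}_{j_2j_2}\cdots B_{j_{p-1}a}.
\end{equation}
The sum runs over all $p\geq2$ and all sequences of distinct vertices
$j_1,\ldots,j_{p-1}$ in $S\setminus a$. Induction on $|S|$ now shows that
\begin{equation}\label{eq:green}
R^S_{aa}\,=\,\mu_{S\setminus a}/\mu_S+O(\eps^k)\qquad\hbox{whenever }\,i\notin S.
\end{equation}
Indeed, substitute the estimates for smaller sets into (\ref{eq:paths}). Along
a cycle $\gamma$, the scalar factors telescope to
$\mu_{S\setminus\gamma}/\mu_{S\setminus a}$, for either orientation. So the two
orientations cancel when $3\leq p<k$. By (\ref{eq:matching}), the term $\ell_a$
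and the terms with $p=2$ add up to $\mu_S/\mu_{S\setminus a}$. All other
contributions are $O(\eps^k)$, and inverting gives (\ref{eq:green}).

Apply (\ref{eq:paths}) once more, with $S=[d]$ and $a=i$. The errors in
(\ref{eq:green}) enter with a factor $\eps^2$. Hence the left side of
(\ref{eq:branch}) starts in order $\eps^k$, and its vanishing implies
\begin{equation}\label{eq:relation}
\sum_\gamma\,\frac{\prod_{ab\in E(\gamma)}m_{ab}}{\prod_{j\in\gamma\setminus i}\ell_j}\,
\bigl(U_\gamma+U_\gamma^*\bigr)\,\,=\,\,0\qquad\hbox{on }\,\ell_i=0.
\end{equation}
Here $\gamma$ runs over the unoriented cycles of length $k$ through $i$, and
$E(\gamma)$ is the set of edges of $\gamma$.

For $i=2$, the scalar weights in (\ref{eq:relation}) are linearly independent.
To see this, we inspect the six cycles in (\ref{eq:cycles}) that contain $2$.
\begin{itemize}
\item If $d\geq6$, three of them avoid the vertex $d$ and have lengths $3,4,5$.
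The other three contain $d$ and have lengths $d-2,d-1,d$. So there are at most
two weights, and their denominators are not proportional.
\item If $d=5$, there are two cycles of each length $3,4,5$, and their
numerators are not proportional.
\item If $d=4$, there are three cycles of each length $3,4$. They use the three
different pairs of edges at the vertex $2$. Setting $m_{2j}=0$ isolates any
one of them.
\end{itemize}
Thus $U_\gamma$ is skew-adjoint for all cycles of length $k$ through $2$. Only
one cycle avoids $2$. If it has length $k$, then it gives the only remaining
term of (\ref{eq:relation}) for $i=1$. This proves the claim.

After a unitary change of basis in each block, we have $U_{ij}=I$ on the
spanning tree. The three remaining unitaries $X,Y,Z$ now contradict
Lemma~\ref{lem:xyz}, by (\ref{eq:cycles}).
\end{proof}

\section{Cubic Threefolds}

It remains to consider cubics in at most five variables. Pfaffian
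representations of complex cubic threefolds are classical \cite{Bea}, and
hyperbolic cubic threefolds are treated in \cite{Net}. We claim no novelty for
the next statement. For completeness we derive it by the continuity method that
Hilbert used for ternary quartics.

\begin{proposition}\label{prop:five}
Every hyperbolic cubic in at most five variables is quaternionic.
\end{proposition}

\begin{proof}
Adding unused variables, we may assume $n=5$. The quaternionic cubics form a
closed set, because the norm of $A(x)$ equals $\max_i|\lambda_i(x)|$. Call $f$
strictly hyperbolic if its roots are distinct for all $x\notin\RR e$. By Nuij
\cite{Nui}, the strictly hyperbolic cubics with $f(e)=1$ form an open connected
set that is dense among the hyperbolic ones. They have no real singular points.
The non-real points of $\PP^4$ form a family of real dimension $8$, and
singularity at a conjugate pair imposes $10$ independent linear conditions. So
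the singular cubics in this set have codimension at least two. The smooth ones
therefore form a connected open set $\Omega$, which is still dense.

Over $\CC$, the quaternionic Hermitian $3\times3$ matrices become the
skew-symmetric $6\times6$ matrices, and the Moore determinant becomes the
Pfaffian. Its partial derivatives generate the ideal of the Grassmannian
$G={\rm Gr}(2,6)\subset\PP^{14}$. This variety has dimension $8$, and it is
arithmetically Gorenstein with $h$-vector $(1,6,6,1)$.

Suppose that $A$ embeds $\PP^4$ as a linear space $L$ disjoint from $G$. A
general $\PP^5$ containing $L$ is also disjoint from $G$. Restricting the ideal
of $G$ to it gives an Artinian Gorenstein ring with Hilbert function
$(1,6,6,1)$. By duality, the quotient of this ring by the equation of $L$ is
zero in degree three. Hence the partial derivatives of the Pfaffian generate
all cubics on $L$. This says that $A\mapsto\det A$ is a submersion at $A$. So
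every nearby real cubic with $f(e)=1$ equals $\det A'$ with $A'(e)$ positive
definite, and a congruence restores $A'(e)=I$.

The hypothesis on $A$ holds whenever $\det A$ is smooth. So the quaternionic
cubics are open in $\Omega$. It also holds for a general $A$ with $A(e)=I$. So
the quaternionic cubics have non-empty interior, and they meet $\Omega$. By
connectedness they contain $\Omega$, and hence its closure.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
In the three listed cases, every hyperbolic form has a determinantal power, by
\cite{HV}, \cite{NT} and Proposition \ref{prop:five} respectively.
Theorem~\ref{thm:cubic} gives a counterexample for $(n,d)=(6,3)$.
Proposition \ref{prop:matching} gives counterexamples for $(5,4)$, for $(5,5)$,
and for $(4,d)$ with $d\geq6$. A counterexample remains one when unused
variables are added. This covers all other pairs except $(4,4)$ and $(4,5)$.
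\end{proof}

\end{document}
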